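\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}\newcommand{\ii}{\mathfrak i}
\newcommand{\jj}{\mathfrak j}\newcommand{\rr}{\mathfrak r}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Vs}{V_{\mathfrak s}}\newcommand{\Vi}{V_{\mathfrak i}}
\newcommand{\hs}{\mathfrak h_{\mathfrak s}}
\newcommand{\hi}{\mathfrak h_{\mathfrak i}}
\newcommand{\W}{\mathcal W}\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}\newcommand{\C}{\mathbb C}
\newcommand{\ad}{\operatorname{ad}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\begin{document}
\title[Calabi operator in any signature]
{The Calabi operator on locally symmetric spaces\\ of any signature}
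\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a semi-Riemannian locally symmetric space, the Calabi operator gives second
order conditions that are necessary for a symmetric tensor to be in the range
of the Killing operator. We prove, in all signatures, that they are locally
sufficient if and only if a finite linear system, built from the curvature at
one point, has no non-zero solution. We deduce the answer for arbitrary
products and, explicitly, whenever the Ricci tensor is nondegenerate up to a
flat factor. We also correct the Lorentzian classification: the conditions are
never sufficient on a Cahen--Wallach space.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
Let $M$ be a connected semi-Riemannian manifold with $\nabla_aR_{bcde}=0$. In
abstract index notation, its {\em Killing operator\/} is
$(\mathcal K\sigma)_{ab}=\nabla_{(a}\sigma_{b)}$ and its {\em Calabi
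operator\/} $\mathcal C$ sends a symmetric tensor $h_{ab}$ to
$$\nabla_{(a}\nabla_{c)}h_{bd}-\nabla_{(b}\nabla_{c)}h_{ad}
-\nabla_{(a}\nabla_{d)}h_{bc}+\nabla_{(b}\nabla_{d)}h_{ac}
-R_{ab}{}^e{}_{[c}h_{d]e}-R_{cd}{}^e{}_{[a}h_{b]e},$$
a section of the bundle $\boxplus$ of tensors with Riemann symmetries. The
homomorphism
$$\mathcal R:\Lambda^2\to\boxplus,\qquad
\mu_{cd}\mapsto 2R_{ab}{}^e{}_{[c}\mu_{d]e}+2R_{cd}{}^e{}_{[a}\mu_{b]e}$$
is, up to sign, the action of the orthogonal Lie algebra on the curvature. Let
$\Q$ be its range and let $\mathcal L$ be $\mathcal C$ taken modulo $\Q$.
Costanza, Eastwood, Leistner, and McMillan~\cite{CELM1} introduced the complex
\begin{equation}\label{complex}
\textstyle\Lambda^1\xrightarrow{\,\mathcal K\,}\bigodot^2\!\Lambda^1
\xrightarrow{\,\mathcal L\,}\boxplus/\Q ,\end{equation}
which in constant curvature is due to Calabi~\cite{Ca}. Their main theorem is
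that, for Riemannian $M$, it is locally exact if and only if $M$ does not have
both a flat factor and a Hermitian factor. In~\cite{CELM2} they consider
Lorentzian metrics and leave open both the indecomposable spaces of higher
signature and general products. Costanza~\cite{Co} studies the complex on
locally homogeneous spaces. Third order conditions that always suffice go back
to Gasqui and Goldschmidt~\cite{GG}; see also~\cite{CELM2}.

Our purpose is to settle the exactness of (\ref{complex}) with no hypothesis on
the signature or the holonomy. Symmetric spaces of arbitrary signature are not
classified, so we seek a criterion rather than a list. It involves the parallel
subbundle
$$\W\equiv\{W_{abcde}\in\Lambda^1\otimes\Q\mid W_{[abc]de}=0\},$$
whose rank is found by linear algebra at one point.

\begin{thm}\label{main}
On a locally symmetric space of any signature, the complex \eqref{complex} is
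locally exact if and only if\/ $\W=0$.
\end{thm}

To treat products, let $Z\subseteq TM$ be spanned by the local parallel vector
fields and put
$$\A\equiv\{A_a{}^e\in\Lambda^1\otimes TM/Z\mid
A_{[a}{}^eR_{bc]de}=0\mbox{ and }A_{[a}{}^eR_{b]ecd}\in\Q\}.$$

\begin{thm}\label{second}
Let $M$ be locally symmetric.
\begin{enumerate}
\item[(a)] If $M=M_1\times\cdots\times M_k$, then \eqref{complex} is locally
exact if and only if it is so on every factor and there are no $i\ne j$ with
$\A(M_i)\ne0$ and $Z(M_j)\ne0$.
\item[(b)] If $M=M'\times\mathbb R^{p,q}$, where $M'$ has nondegenerate Ricci
tensor and any signature, then \eqref{complex} fails to be locally exact
precisely when $p+q>0$ and $M'$ locally carries a non-zero parallel $2$-form.
\item[(c)] If $M$ is Lorentzian, then either {\rm(b)} applies or $M$ has a
Cahen--Wallach factor. In the latter case \eqref{complex} is not locally exact.
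\end{enumerate}
\end{thm}

Part (b) extends the theorem of~\cite{CELM1}, which we use in its proof. Part
(c) contradicts the assertion in~\cite{CELM2} that (\ref{complex}) is locally
exact on Cahen--Wallach spaces, so in \S\ref{CW} we give a counterexample that
can be checked independently of the rest of this article.

In \S\ref{prolong} we identify the local cohomology of (\ref{complex}) with the
closed sections of $\W$. This gives one direction of Theorem~\ref{main}. For
the other we must solve an overdetermined system, knowing only that $\W\ne0$.
In \S\ref{reduction} this problem is transferred to an irreducible quotient
of $M$, where it is solved in \S\S\ref{nonsphere}--\ref{sphere}. Besides
standard representation theory, we use Galaev's computation of weak curvature
tensors~\cite{Ga}. The passage to $\ii/\ii^\perp$ in \S\ref{sphere} is familiar
from the structure theory of Cahen--Parker~\cite{CP} and
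Kath--Olbrich~\cite{KO}.

\section{The prolongation connection and the local cohomology}\label{prolong}
As in~\cite{CELM1}, we use Kostant's connection~\cite{Ko} on
$E=\Lambda^1\oplus\Lambda^2$,
$$D_b(\sigma_c,\mu_{cd})=(\nabla_b\sigma_c-\mu_{bc},\,
\nabla_b\mu_{cd}-R_{cd}{}^e{}_b\sigma_e).$$
For symmetric $h$, put $\Psi_h=(h_{bc},2\nabla_{[c}h_{d]b})\in\Lambda^1\otimes
E$. We need the following from \cite[\S1]{CELM1}, where the signature is
arbitrary. The curvature of $D$ is $(\sigma,\mu)\mapsto(0,\mathcal R\mu)$, and
$F=\Lambda^1\oplus\ker\mathcal R$ is a parallel flat subbundle. Moreover,
$d^D\Psi_h=(0,\mathcal Ch)$, and $h=\mathcal K\sigma$ if and only if
$\Psi_h=D(\sigma,\mu)$ for some $\mu$.

Call a section of $\W$ {\em closed\/} if $\nabla_{[a}W_{b]cdef}=0$.

\begin{prop}\label{cohomology}
The sheaf $\ker\mathcal L/\operatorname{im}\mathcal K$ is isomorphic to the
sheaf of closed sections of $\W$.
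\end{prop}
\begin{proof}
The surjection $\pi:E\to\Q$, $(\sigma,\mu)\mapsto\mathcal R\mu$, has kernel $F$
and intertwines $D$ with $\nabla$. For $\Phi\in\Gamma(\Lambda^1\otimes E)$, the
curvature formula shows that $d^Dd^D\Phi=0$ if and only if $\pi\Phi$ is a
section of $\W$.

Suppose $\mathcal Ch=\mathcal R\mu$. Then $\Phi=\Psi_h-D(0,\mu)$ satisfies
$d^D\Phi=0$, so
$$W(h)\equiv\pi\Phi=\pi\Psi_h-\nabla\mathcal Ch$$
is a closed section of $\W$. It vanishes if $\Psi_h$ is in the range of $D$.
Conversely, if $W(h)=0$, then $\Phi$ is a closed $1$-form with values in the
flat bundle $F$. It is therefore locally exact, and $h$ is in the range
of $\mathcal K$.

Now let $W$ be closed and lift it to $\Phi\in\Gamma(\Lambda^1\otimes E)$. Then
$d^D\Phi$ is a closed $F$-valued $2$-form, so locally we may change the lift to
make $d^D\Phi=0$. Write the first component of $\Phi$ as $h+\omega$, with $h$
symmetric and $\omega$ skew, and let $\Psi=\Phi+D(0,\omega)$. Then $\Psi$ has
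first component $h$ and $d^D\Psi=(0,\mathcal R\omega)$. The vanishing of the
first component of $d^D\Psi$ determines the second component of $\Psi$, so
$\Psi=\Psi_h$. Thus $\mathcal Ch=\mathcal R\omega$ and $W(h)=W$.
\end{proof}

It remains to find a non-zero closed section whenever $\W\ne0$.

\section{Reduction to an irreducible quotient}\label{reduction}
From now on, lower case letters denote vectors, and $\Q,\W$ denote the
complexified fibres at a point. Let $V$ be the complexified tangent space and
$\h\subseteq\so(V)$ the holonomy algebra. With a suitable sign convention,
$[a,b]=R(a,b)$ makes $\g=\h\oplus V$ a Lie algebra. It carries an involution
$\theta$ and a nondegenerate invariant form $\langle\,,\rangle$ extending the
metric. It suffices to find a non-zero holomorphic closed section on the
complexification of $M$, since its real and imaginary parts along $M$ are then
closed. We call a submodule of $\W$ {\em integrable\/} if the corresponding
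bundle has such a section.

Applying $\so(V)$ to the identity $R(a,b)\cdot R=0$ gives
\begin{equation}\label{cocycle}
[a,b]\cdot S=-S(a,b)\cdot R\qquad\mbox{for }S\in\Q.\end{equation}
An element $W\in\W$ is a family $W_c\in\Q$ with $\cyc W_c(a,b)=0$. Hence
$\cyc[a,b]\cdot W_c=0$ and, by the first Bianchi identity,
\begin{equation}\label{wedge}\cyc([a,b]\cdot W)_c=0.\end{equation}
An $\h$-invariant element of $\W$ gives a parallel section, which is closed. So
we assume that $\W\ne0$ and $\W^\h=0$.

\begin{prop}\label{quotient}
There is a $\theta$-stable decomposition $\g=\s\ltimes\ii$, in which $\s$ is
semisimple without proper non-zero $\theta$-stable ideals, with the following
property. Write $V=\Vs\oplus\Vi$ and $\h=\hs\oplus\hi$ accordingly. Then
$$\W_0\equiv\{W\in\W\mid W_r=0\mbox{ for }r\in\Vi,\ \hi\cdot W_a=0\mbox{ for
all }a\}$$
contains a non-trivial irreducible $\hs$-submodule $U$.
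\end{prop}
\begin{proof}
Take a $\theta$-stable Levi decomposition $\g=(\bigoplus_j\s_j)\ltimes\rr$ with
each $\s_j=\h_j\oplus V_j$ a minimal $\theta$-stable ideal of the Levi factor.
Since $\h=[V,V]$, we have $\h_j=[V_j,V_j]$ and $\h\cap\rr\subseteq[\g,\rr]$. So
$\h\cap\rr$ acts nilpotently and, by Engel's theorem, has non-zero invariants
in $\W$. Among these choose an irreducible module $U$ for $\bigoplus_j\h_j$.
It is non-trivial, so we may suppose $\h_1U=U$. Put $\s=\s_1$ and let $\ii$ be
the sum of $\rr$ and the other $\s_j$.

Apply (\ref{wedge}) to $W\in U$. With $a,b\in V_1$ and $c\in\Vi$ only one term
survives, and it shows that all elements of $U$ vanish on $\Vi$. With
$a,b\in V_j$, $j\ne1$, and $c\in V_1$, we then find $\h_jU=0$. Thus $\hi U=0$.
Since $\hi V\subseteq\Vi$, each $W_a$ is $\hi$-invariant.
\end{proof}

All tensor modules are completely reducible under $\hs$. Put $T(u,c)=u_c$ for
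$u\in U$, $c\in\Vs$, so that (\ref{wedge}) reads
\begin{equation}\label{T}\cyc T([a,b]u,c)=0.\end{equation}
The pair $(\s,\hs)$ is the complexification of an irreducible Riemannian
symmetric pair, and $M$ fibres locally, after complexification, over the
corresponding space $M_\s$. The bundle $U$ and its connection are pulled back
from $M_\s$. So $U$ is integrable if it has a local section $f\ne0$ on $M_\s$
with
$$T(\nabla_af,b)=T(\nabla_bf,a).$$

\begin{lemma}\label{easy}
The module $U$ is integrable if either
\begin{enumerate}
\item[(a)] the values of $T$ are $\hs$-invariant, or
\item[(b)] $M_\s$ is Hermitian, $\Vs=V^+\oplus V^-$, and $T$ vanishes on one of
$U\otimes V^\pm$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (a), Schur's lemma gives $U=V'\otimes S$, with $V'$ an irreducible
summand of $\Vs^*$ and $S$ invariant. The distribution annihilated by $V'$ is
parallel. Take $d\phi\otimes S$, where $\phi$ is constant along its leaves.

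In case (b), say $T(U,V^-)=0$. View sections as equivariant functions on the
group and, for $x\in V^+$ and $y\in V^-$, put $f(\exp x\exp y)=u$, a constant.
At these points $\nabla_af=0$ for $a\in V^-$, and $\nabla_af=[a,y]u$ for
$a\in V^+$. By (\ref{T}), $T([a,y]u,b)$ is symmetric in $a,b\in V^+$.
\end{proof}

\section{The non-spherical case}\label{nonsphere}
\begin{prop}\label{notsphere}
If $M_\s$ is not a sphere, then Lemma~\ref{easy} applies to $U$. Indeed, case
{\rm(a)} holds unless $M_\s$ is a complex projective space.
\end{prop}
\begin{proof}
The {\em weak curvature tensors\/}~\cite{Le} are the linear maps $P:\Vs\to\hs$
such that $\cyc(P(a)b,c)=0$, for the Killing form of $\s$. Galaev
\cite[Table~1 and Proposition~2]{Ga} proves that, except for spheres and
complex or quaternionic projective spaces, they are just the maps
$[\,\cdot\,,x]$ with $x\in\Vs$. For $\mathbb{HP}_m$, $m\ge2$, where
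$\Vs=E\otimes H$ and $\hs=\bigodot^2E\oplus\bigodot^2H$, there is one further
summand, $\bigodot^3E\otimes H\subset\Vs\otimes\bigodot^2E$.

Suppose $M_\s$ is not a complex projective space. Restrict $T$ to an
irreducible summand of $\Vs$ and project it to an irreducible summand $C$ of
its range. By (\ref{T}), each scalar component of $(\eta,c)\mapsto T(\eta u,c)$
is a weak curvature tensor. Therefore
$$T(\eta u,c)=T'(u,\eta c)+T''(\eta,u,c),$$
where $T''$ comes from the further summand, if any. Contract with dual bases
$\eta_i,\eta^i$ of $\hs$. The term $T''$ is trace-free, and
$2\sum\eta_i\otimes\eta^i$ is a combination of Casimir operators, so $T'=qT$
for a constant $q$. If $T''=0$, then
$T(\eta\eta'u,c)=q^2T(u,\eta'\eta c)$, whence
$$q(q+1)\,T(u,[\eta,\eta']c)=0.$$
In the quaternionic case this holds for $\eta,\eta'\in\bigodot^2H$. Either way,
$q=0$ or $q=-1$.

We claim that $T''=0$ in the quaternionic case too. If $q=0$, then
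$T(e_1e_2\cdot u,e_3\otimes h)$ is symmetric in $e_1,e_2,e_3\in E$. For a
symplectic plane $E_1\subset E$ and $\mathfrak l=\bigodot^2E_1\cong
\mathfrak{sl}_2$, it follows that $T$ annihilates the range of the mixed
Casimir operator of $\mathfrak l$ on $U\otimes E_1\otimes H$. On
$\bigodot^kE_1\otimes E_1$ this operator has eigenvalues proportional to $k$
and $-k-2$, so its range is $\mathfrak lU\otimes E_1\otimes H$. Thus
$T(e^2\cdot u,e\otimes h)=0$ for all $e$, and $T''=0$. If $q=-1$, apply the
same argument to the transpose $C^*\otimes\Vs\to U^*$, for which $q=0$.

Now $q=0$ would give $T(\hs U,\cdot)=0$, contrary to $\hs U=U$. So $q=-1$,
which says that $C$ is trivial.

Finally, consider $\mathbb{CP}_m$ with $m\ge2$. In terms of matrix units,
$V^+$ is spanned by the $E_{i0}$ and $\hs\cong\mathfrak{gl}_m$ by
$F_{ij}=[E_{i0},E_{0j}]$. With $T_k=T(\cdot,E_{k0})$, equation (\ref{T}) gives
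$T_kF_{ij}=T_iF_{kj}$. Let $u\in U$ be a highest weight vector, with
$F_{ii}u=\mu_iu$, and suppose $T(U,V^+)\ne0$. If $T_ku\ne0$ for some $k<m$,
then $\mu_mT_ku=T_mF_{km}u=0$. Otherwise $T_mu\ne0$ and
$$\mu_1T_mu=T_1F_{m1}u=F_{m1}T_1u-T_mu=-T_mu.$$
So $\mu_m=0$ or $\mu_1=-1$. Dually, $T(U,V^-)\ne0$ forces $\mu_1=0$ or
$\mu_m=1$. As $\mu_1-\mu_m\ge0$, both can happen only for trivial $U$.
\end{proof}

\section{The spherical case}\label{sphere}
Here $\s=\so(n+1)$ and $\hs=\so(n)$, with $n\ge2$. We no longer claim that $U$
itself is integrable, but use it to construct another submodule that is.

\begin{prop}\label{issphere}
If $M_\s$ is a sphere, then $\W_0$ has an integrable submodule.
\end{prop}

\subsection{Two equations}
Normalise the form on $\Vs$ by $[[a,b],c]=(b,c)a-(a,c)b$. A {\em module\/} will
be a finite-dimensional $\s$-module $N=N_+\oplus N_-$ whose two parts are
preserved by $\hs$ and exchanged by $\Vs$. We write $[\nu,q]$ for the
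irreducible $\mathrm O(n+1)$-module with a diagram of two rows, and
$[\nu]=[\nu,0]$.

Let $U_k$ be the harmonic polynomials of degree $k$ on $\Vs$. For $n=2$ and
$k\geq1$, it is a sum of two lines, of weights $\pm k$. Put $x_d=(d,x)$. For
$u\in U_k$, $k\ge1$, we have
$$x_du=(x_du)_0+\frac{|x|^2}{2k+n-2}\,\partial_du,
\qquad(x_du)_0\in U_{k+1}.$$
When an equivariant map on $U_k\otimes\Vs$ has the form
$t(u,d)=t^+((x_du)_0)+t^-(\partial_du)$, we call $t^\pm$ its {\em upper\/} and
{\em lower\/} parts.

\begin{lemma}\label{good}
A copy of $U_k$ in $\W_0$ is integrable if $k=0$, if $k=1$ and $T$ is
symmetric, or if $k\ge2$ and $T(u,d)=T^-(\partial_du)$.
\end{lemma}
\begin{proof}
For $k=0$ take a constant. For $k=1$ take $f=d\alpha$, with $\alpha$ a linear
function restricted to the sphere, so that $\nabla f$ is pure trace. For
$k\ge2$ and $n=2$ use Lemma~\ref{easy}(b). For $k\ge2$ and $n\ge3$, let
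$\alpha,\beta$ be linear functions spanning a totally null plane and put
$\tau=\beta/\alpha$. Then $d\tau$ is null and
$\nabla d\tau=-(d\alpha\otimes d\tau+d\tau\otimes d\alpha)/\alpha$. Hence
$f=\alpha^{k-1}(d\tau)^k$ is trace-free and $\nabla f$ is totally symmetric.
\end{proof}

For $\psi\in\Hom(\Vs,N)$, define
$$\kappa(\psi)(a,b)c=c\,(a\psi b-b\psi a)-([a,b]\cdot\psi)c.$$
We have $\kappa(\psi)=0$ exactly when $\psi([a,b])=a\psi b-b\psi a$ extends
$\psi$ to a cocycle on $\s$. By Whitehead's lemma, this means that $\psi$ is
{\em inner}: $\psi a=a\zeta$ for some $\zeta\in N$. We shall meet two equations
for families depending linearly on $d\in\Vs$:
\begin{align}
aA_d&=dA_a&&\mbox{for }A_d\in N,\tag{E1}\\
\chi_d(a,b)c&=\chi_c(a,b)d&&\mbox{for }\chi_d\in\operatorname{im}\kappa.
\tag{E2}\end{align}

\begin{lemma}\label{horo}
Let $N$ be an irreducible module and $\nu$ the largest eigenvalue on $N$ of a
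unit vector $e\in\Vs$. Let $B$ be an irreducible $\hs$-module and
$t(u,d)\not\equiv0$, $u\in B$, an equivariant family of solutions of
{\rm(E$\epsilon$)}, where $\epsilon=1$ or $2$.
\begin{enumerate}
\item[(a)] If $n\ge3$, then $B$ is some $U_k$ and $N\cong[\nu,\epsilon-1]$ as
an $\s$-module.
\item[(b)] If $B\subseteq U_k$ with $k\ge1$, then $t$ is the sum of an upper
and a lower part. The lower part is non-zero. The upper part vanishes if and
only if $k=\nu+\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $y,z\perp e$, put $\eta_y=[e,y]$. Then $\eta_ye=-y$, $\eta_yz=(y,z)e$, and
$[\eta_z,\eta_y]=[y,z]$. Let $\ell\in N^*$ satisfy $\ell\circ e=\nu\ell$. Since
$y-\eta_y$ lowers the eigenvalues of $e$, we have
$\ell\circ y=\ell\circ\eta_y$. By the Iwasawa decomposition, such $\ell$
generate $N^*$ under $\hs$.

Let $\psi^\beta\in\Hom(\Vs,N)$ depend equivariantly on $\beta$ in some
$\hs$-module. Put
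$$p^\beta(c)=\ell\psi^\beta c,\qquad s^\beta=p^\beta(e),\qquad
Y^\beta(a,b)=\ell(a\psi^\beta b-b\psi^\beta a).$$
Using $\ell\circ y=\ell\circ\eta_y$ and equivariance, we compute
\begin{equation}\label{four}\begin{aligned}
Y^\beta(e,y)&=(\nu+1)p^\beta(y)-s^{\eta_y\beta},\\
Y^\beta(y,z)&=p^{\eta_y\beta}(z)-p^{\eta_z\beta}(y),\\
\ell\kappa(\psi^\beta)(e,y)e&=(\nu+1)\big(\nu p^\beta(y)-s^{\eta_y\beta}\big),\\
\ell\kappa(\psi^\beta)(e,y)z&=\nu p^{\eta_z\beta}(y)-s^{\eta_y\eta_z\beta}.
\end{aligned}\end{equation}
For (E1), take $\psi^u=t(u,\cdot)$ and $w(u,d)=\ell t(u,d)$. For (E2), write
$t(u,d)=\kappa(\psi^{u\otimes d})$ and let $w(u,d)$ be the linear form
$y\mapsto\ell t(u,d)(e,y)e$. In both cases
\begin{equation}\label{w}
(\nu+\epsilon)w(u,z)=w(\eta_zu,e),\qquad w([y,z]u,e)=0.\end{equation}
For (E1) these are the equations $Y=0$. For (E2), the last two lines of
(\ref{four}) give
$$(\nu+1)\,\ell t(u,d)(e,y)z=\big(w(\eta_zu,d)+w(u,\eta_zd)\big)(y),$$
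and (\ref{w}) follows on imposing (E2), first for $d=e$ and then for
$d\perp e$.

If $w$ vanishes, for every $\ell$, on a submodule of $B\otimes\Vs$, then so
does $t$. This is clear for (E1), and also for (E2) when $\nu=0$, in which case
$N$ is trivial. For (E2) with $\nu>0$, the hypothesis and (\ref{four}) give
$$\nu p^\beta(c)=\nu(c,e)s^\beta+s^{[e,c]\beta},\qquad
\nu Y^\beta(a,b)=s^{[a,b]\beta},$$
and substitution yields $\ell\kappa(\psi^\beta)=0$.

In particular, $w(\cdot,e)\ne0$ for some $\ell$. If $n\ge3$, then (\ref{w})
provides $B$ with a non-zero $\so(n-1)$-invariant functional, so $B$ is some
$U_k$. In all cases under consideration, $w(u,e)=u(e)\mu$, where $\mu$ lies in
$\C$ or $(e^\perp)^*$. The map $\ell\mapsto\mu$ is non-zero and
$\so(n-1)$-equivariant, which determines the highest weight of $N$ and proves
(a). Since $(\eta_zu)(e)=\partial_zu(e)$, equation (\ref{w}) becomes
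$$(\nu+\epsilon)w(u,d)=\mu\Big\{(\nu+\epsilon-k)(x_du)_0
+\frac{k+n-2+\nu+\epsilon}{2k+n-2}\,\partial_du\Big\}(e),$$
and (b) follows.
\end{proof}

\subsection{Ladders}
Let $a\in\Vs$ act on polynomials in $(x,x_0)$ as
$x_a\partial_0+x_0\partial_a$. We may realise $[j]$ as the polynomials of
degree $j$ modulo $x_0^2-|x|^2$, or as those killed by $\partial_0^2-\Delta$,
recorded by their Cauchy data on $x_0=0$. These models show that the two ways
of making $[j]$ into a module are as follows, where $\bigodot^j$ denotes the
polynomials of degree $j$ on $\Vs$:
$$\begin{array}{llll}
\mathsf D_j:&N_+=\bigodot^j,&N_-=\bigodot^{j-1},&
a:N_+\to N_-\mbox{ is }\partial_a,\\
\mathsf M_j:&N_+=\bigodot^{j-1},&N_-=\bigodot^j,&
a:N_+\to N_-\mbox{ is multiplication by }x_a.\end{array}$$
Let $N_1,N_2$ be two such modules, of degrees $j_1,j_2$, and let subscripts
$1,2$ indicate the factor on which an element acts. Consider the space $C$ of
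$\Sigma\in N_{1+}\otimes N_{2+}$ with
\begin{equation}\label{sym}a_1b_2\Sigma=b_1a_2\Sigma.\end{equation}
Regarding $\Sigma$ as a polynomial in $(x,x')$, we find three cases.
\begin{itemize}
\item For $\mathsf D\otimes\mathsf D$, the tensor $\Sigma$ is totally
symmetric, so $C=\bigodot^m$ with $m=j_1+j_2$.
\item For $\mathsf M\otimes\mathsf D$, the gradient of $\Sigma$ in $x'$ is
parallel to $x$, so $\Sigma=(x,x')^{j_2}\varphi(x)$ and $C=\bigodot^m$ with
$m=j_1-j_2-1$. Likewise for $\mathsf D\otimes\mathsf M$.
\item For $\mathsf M\otimes\mathsf M$, we have $C=0$.
\end{itemize}
The first two are the {\em ladders of type $\mathsf D$ and $\mathsf M$}. In
them, the families $\Sigma_d=\partial_d\varphi$ with
$\varphi\in\bigodot^{m+1}$, respectively $\Sigma_d=x_d\varphi$ with
$\varphi\in\bigodot^{m-1}$, satisfy
\begin{equation}\label{both}
a_1\Sigma_d=d_1\Sigma_a,\qquad a_2\Sigma_d=d_2\Sigma_a.\end{equation}
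Taking $\varphi=|x|^{2i}u$, with $u\in U_k$, gives an equivariant family
$t(u,d)$, which we call the {\em rung\/} of degree $k$. Direct differentiation
or multiplication shows the following.
\begin{itemize}
\item In type $\mathsf D$, each $U_l\subseteq C$ is the range of the lower part
of the rung of degree $l+1$. Only the top rung has no upper part.
\item In type $\mathsf M$, each $U_l\subseteq C$ with $l\ge1$ is the range of
the upper part of the rung of degree $l-1$. Every rung of positive degree has
a non-zero lower part.
\item Rungs of degree $1$ are symmetric in $u$ and $d$.
\end{itemize}
Put $\Theta(\Sigma)=\kappa\big(a\mapsto(a_2-a_1)\Sigma\big)$. Given
(\ref{sym}), a short computation yields
\begin{equation}\label{Theta}
\Theta(\Sigma)(a,b)c=2\big(c_1[a,b]_2-c_2[a,b]_1\big)\Sigma.\end{equation}
Hence (\ref{both}) implies that $\Sigma_d$ solves (E1) and that
$\Theta(\Sigma_d)$ solves (E2), in $N_1\otimes N_2$.

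\begin{lemma}\label{parity}
For any rung, these solutions of {\rm(E$\epsilon$)} take values in the
constituents $[\nu,\epsilon-1]$ of $N_1\otimes N_2$. For these,
$\nu+\epsilon\equiv j_1+j_2+1\bmod2$.
\end{lemma}
\begin{proof}
The constituents of $[j_1]\otimes[j_2]$ have the form $[\nu,q]$ with
$\nu+q\equiv j_1+j_2$. For $n\ge3$, apply Lemma~\ref{horo}(a). For $n=2$, fix a
constituent. If the bottom rung has no component there then, by
Lemma~\ref{horo}(b) and induction, neither has any other rung. The bottom rung
has degree $0$ or $1$. In degree $1$, its symmetry and (\ref{w}) give
$w(y,e)=0$. So in either case $w(u,e)=u(e)\mu$. The map $\ell\mapsto\mu$
commutes with the reflection $y\mapsto-y$, which acts on $\ell$ as $(-1)^q$ and
on $\mu$ as $(-1)^{\epsilon-1}$.
\end{proof}

\subsection{First reductions}\label{first}
Let $\jj=\ii^\perp$. This ideal is isomorphic to $\s^*$ and commutes with
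$\ii$. Put $L=V\cap\jj=\Vi^\perp$. Henceforth $a,b,c,d\in\Vs$, $r,r'\in\Vi$,
and $v,v'\in V$. By the Bianchi identity, $T$ takes values in
$$\Q_0\equiv\{S\in\Q\mid\hi\cdot S=0,\ S(\Vi,\Vi)=0\}.$$
Let $\Q_1=\hs\cdot\Q_0$ be the sum of its non-trivial $\hs$-submodules.

Consider $S=X\cdot R$ with $X\in\so(V)$. Then
$S(a,b)c=\kappa(X|_{\Vs})(a,b)c$. Also $S(a,b,c,d)=0$, because these components
are given by the action of the skew form $\langle Xa,b\rangle$ on the curvature
tensor of the sphere. Let $\chi(S)$ be the tensor $S(a,b)c$, with values taken
in $\g/\jj$. It records the components $S(a,b,c,r)$. If $S\in\Q_0$ and
$\chi(S)=0$, then $S(a,b)=0$, so $\hs\cdot S=0$ by (\ref{cocycle}). Hence
$\chi$ is injective on $\Q_1$. For $W\in\W_0$, the Bianchi identity
$W_d(c,r)=W_c(d,r)$ shows that $\chi(W_d)$ solves (E2).

By Lemma~\ref{easy}(a), we may assume $\chi\circ T\ne0$. If $n\ge3$, then
Lemma~\ref{horo} shows that $U=U_k$ and that $T=T^++T^-$. By Lemma~\ref{good}
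we may assume $k\ge2$ and $T^+\ne0$, and then all values of $T$ lie in $\Q_1$.
If $n=2$, we may suppose that $U$ has weight $k>0$, possibly a half-integer.
By Lemma~\ref{easy}(b), we may assume that the part $T^+$ of $T$ of weight
$k+1$ is non-zero. Thus, with $l=k+1$,
\begin{equation}\label{standing}
0\ne\operatorname{im}T^+\subseteq\Q_1\mbox{ is a copy of }U_l,\ l\ge3,
\mbox{ or else $n=2$ and it has weight }l>1.\end{equation}
In particular, $\s$ acts non-trivially on $\g/\jj$. So $\jj\ne\s$ and, by
minimality, $\jj\subseteq\ii$. Counting dimensions, $\jj\cap\h$ is then the
space $\Lambda^2L$ of all skew endomorphisms annihilating $\Vi$.

\subsection{The tensors in $\Q_0$}
Let $\mathfrak k\subseteq\so(V)$ be the annihilator of $R$, and define modules
$$\m=\ii/\jj\ \subseteq\ 
\fa=\{x\in\mathfrak k\oplus V\mid[x,\g]\subseteq\ii\}/\jj.$$
The form $\langle\,,\rangle$ is nondegenerate on $\m$. We have
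$\fa_-=\m_-=\Vi/L$ and $[\g,\fa]\subseteq\m$, and no non-zero element of
$\fa_+$ is annihilated by $V$. The dual $\fa^*$ maps onto $\m^*=\m$, say
$p\mapsto\bar p$, and $[p,q]=\bar p\cdot q$ makes it a central extension of
$\m$. We view $\fa\otimes\fa$ as the bilinear forms on this Lie algebra. Two
submodules are needed. One is the space $J\subseteq\bigodot^2\fa$ of
$\ii$-invariant symmetric forms. The other is the range $I$ of
$$\ad:\g/\jj\to\Lambda^2\m\subseteq\Lambda^2\fa,\qquad
(\ad x)(p,q)=\langle[x,\bar p],\bar q\rangle,$$
which consists of $2$-cocycles.

\begin{lemma}\label{structure}
Each $S\in\Q_1$ determines, linearly and equivariantly, a tensor
$\Sigma=\Sigma(S)\in J\cap\bigodot^2\fa_+$ satisfying \eqref{sym} and
\begin{equation}\label{L2}
S(v,r,v',r')=-2\langle v_1v_2'\Sigma,r\otimes r'\rangle,\qquad
\ad\chi(S)=\Theta(\Sigma).\end{equation}
Conversely, let $\Sigma\in J\cap\bigodot^2\fa_+$ satisfy \eqref{sym} and have
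no $\s$-invariant component. Let $\chi=\kappa(\psi)$, with
$\psi:\Vs\to V/L$, satisfy $\ad\chi=\Theta(\Sigma)$. Then there is a unique
$S\in\Q_0$ with $\chi(S)=\chi$ for which \eqref{L2} holds.
\end{lemma}
\begin{proof}
Let $X\in\so(V)$ preserve $L$, and put $\gamma(r,r')=\langle Xr,r'\rangle$. The
tensor $S=X\cdot R$ is $\hi$-invariant if and only if $[\eta,X]\in\mathfrak k$
for all $\eta\in\hi$. In that case, $\eta\mapsto[\eta,X]$ defines a tensor
$\zeta\in\m_+\otimes\fa_+$. Now
$$\langle[\eta,X]v,r\rangle=-\langle\ad(Xv)+v_1\gamma,\eta\otimes r\rangle,
\qquad\langle\zeta(\eta)v,r\rangle=-\langle v_2\zeta,\eta\otimes r\rangle.$$
Let $\Sigma$ be the symmetric part of $\zeta$ and let $\Gamma$ be its skew part
minus $\gamma$. Equating the two expressions gives
\begin{equation}\label{star}
\ad(Xv)=(v_2-v_1)\Sigma+v\cdot\Gamma\qquad\mbox{for all }v\in V.\end{equation}
Conversely, suppose (\ref{star}) holds for some $\Sigma\in\bigodot^2\fa_+$ and
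$\Gamma=\Gamma_+-\gamma$ with $\Gamma_+\in\Lambda^2\fa_+$. Then
$\zeta=\Sigma+\Gamma_+$ has $v_2\zeta\in\m\otimes\m$ for all $v$, so
$\zeta\in\m_+\otimes\fa_+$. Hence $[\eta,X]\equiv\zeta(\eta)$ modulo
$\Lambda^2L$, and $S$ is $\hi$-invariant.

Assume (\ref{star}). Since
$\langle[Xv,r]+[v,Xr],\eta\rangle=\langle[\eta,X]v,r\rangle$, taking
$\eta=[v',r']$ and symmetrising gives the first equation in (\ref{L2}). The
second follows by applying $\kappa$ to (\ref{star}). The first equation shows
that $S$ determines $\Sigma$, which is therefore $\hi$-invariant. Together with
the first Bianchi identity, it also shows that $S(\Vi,\Vi)=0$ if and only if
$r_1\Sigma=0$ for all $r$ and (\ref{sym}) holds.

By (\ref{cocycle}), every $S\in\Q_1$ equals $X\cdot R$, where $X$ is a sum of
endomorphisms $S'(a,b)$ with $S'\in\Q_0$. These map $\Vi$ into $L$, so the
first assertion is proved.

For the converse, Whitehead's lemma gives an even $\Gamma\in\Lambda^2\fa$,
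without $\s$-invariant component, such that
$\ad\psi(a)=(a_2-a_1)\Sigma+a\cdot\Gamma$. Choose $X$ preserving $L$ so that
$X|_{\Vs}\equiv\psi$ modulo $L$ and $-\gamma$ is the $\Lambda^2\fa_-$ component
of $\Gamma$. Then (\ref{star}) holds for $v\in\Vs$. On $\fa^*$, put
$$(\delta\Gamma)(p,q,q')=\cyc\Gamma([p,q],q'),\qquad
\Omega(p,q,q')=\Sigma([p,q],q').$$
As $\Sigma$ is invariant, $\Omega$ is a $3$-form and
$\delta\big((a_2-a_1)\Sigma\big)=-a\cdot\Omega$. Since $\delta\ad\psi(a)=0$, we
get $a\cdot(\delta\Gamma-\Omega)=0$ for all $a$. Neither term has an
$\s$-invariant component, so $\delta\Gamma=\Omega$. In particular,
$\delta\Gamma(r,r',q)=0$ for even $q$. This says that
$\ad(Xr)=r\cdot\Gamma$, which is (\ref{star}) for $v=r$, because
$r_1\Sigma=r_2\Sigma=0$. Thus $S=X\cdot R$ is as required. It is unique since
all of its components have been prescribed.
\end{proof}

Suppose that pairs $(\Sigma_d,\chi_d)$ as in the converse depend linearly on
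$d$, and let $W_d$ be the resulting tensors, with $W_r=0$. Then
\begin{equation}\label{criterion}
\mbox{$W\in\W_0$, provided $\Sigma_d$ satisfies (\ref{both}) and $\chi_d$
solves (E2).}\end{equation}
Indeed, these conditions say that $W_d(c,r)=W_c(d,r)$. The remaining identity,
$\cyc W_d(a,b)=0$, has only the components $\cyc\chi_d(a,b)c$, and these vanish
by (E2) and the first Bianchi identity.

\subsection{Proof of Proposition~\ref{issphere}}
Recall that we are assuming (\ref{standing}).

\smallskip\noindent{\em Step 1: half-integer spins.} Let $n=2$. Suppose that
$\ker\ad$ contains an irreducible module $N$ of half-integer spin $\nu$. One of
its extreme weight vectors $z$ lies in $N_-$, say that of weight $\nu$. Let
$\xi\in\Vs^*$ have weight $1$. Then $\chi=\kappa(\xi\otimes z)$ has weight
$\nu+1$, so it is non-zero and $\chi(a,b)c$ is proportional to $\xi(c)$. By
(\ref{criterion}), the pairs $(0,\xi(d)\chi)$ define an element of $\W_0$, to
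which Lemma~\ref{easy}(b) applies.

We may thus assume that $\ker\ad$, which contains the centre of $\m$, has only
integer weights. The Lie algebra $\mathfrak q=\m_+/[\m_-,\m_-]$ is nilpotent,
being a quotient of $\h\cap\rr$. Its abelianisation is dual to the even part of
the centre of $\m$, so $\mathfrak q$ has only integer weights. The same is then
true of $\{x\in\fa_+\mid[\Vi,x]=0\}$, whose intersection with $\m$ is
$\mathfrak q^*$. Since $r_1\Sigma(S)=0$, only summands of $\fa$ of integer spin
contribute to $\Sigma(S)$.

\smallskip\noindent{\em Step 2: the case $\Sigma\circ T^+=0$.} Here
$\chi\circ T^+$ is non-zero with values in $\ker\ad$. Choose an irreducible
summand $N\subseteq\ker\ad$ in which it has a non-zero component. By
Lemma~\ref{horo}(a), or by Step 1 if $n=2$, we have $N\cong[\nu,1]$ as an
$\s$-module. So $N$ is a summand of $\mathsf D_\nu\otimes\mathsf D_1$ or of
$\mathsf M_\nu\otimes\mathsf D_1$. By (\ref{Theta}), $\Theta$ is injective on
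the corresponding ladder. By Lemma~\ref{parity}, it turns each rung into a
solution of (E2) with values in $N_-$. By (\ref{criterion}), with $\Sigma_d=0$,
each rung therefore occurs in $\W_0$.

In type $\mathsf D$, the top rung is integrable by Lemma~\ref{good}. In type
$\mathsf M$, so is the bottom rung, which exists if $\nu\ge3$. It remains to
show that $\nu\ge3$ when $N$ is not of type $\mathsf D$. In that case $n\ne3$,
since for $n=3$ the two splittings of $[\nu,1]$ are isomorphic. For $n\ge4$,
the branching rule shows that $\Vs^*\otimes N$ contains no $U_i$ with
$i>\nu+1$, and contains $U_{\nu+1}$ once. This copy carries the top rung for
the opposite splitting, so it lies in $\Vs^*\otimes N_+$. Hence $3\le l\le\nu$.
For $n=2$, the weight $\nu+1$ likewise lies in $\Vs^*\otimes N_+$. The weight
$\nu$ occurs once in $\Vs^*\otimes N_-$, where it is inner. Hence
$2\le l\le\nu-2$.

\smallskip\noindent{\em Step 3: the case $\sigma\equiv\Sigma\circ T^+\ne0$.}
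Decompose $\fa$ into irreducible modules. Only summands $\mathsf D_j$ and
$\mathsf M_j$ contribute to $\sigma$. For $n=2$ this is Step 1. For $n\ge3$,
the Bianchi identity and (\ref{L2}) show that $\Sigma(T(u,d))$ satisfies
(\ref{both}), and we apply Lemma~\ref{horo}(a) to each factor. By (\ref{sym}),
we can write $\sigma=\sigma_{\mathsf D}+\sigma_{\mathsf M}$, where the two
terms take values in sums of ladders of the two types.

Call a map into $\bigodot^2\fa_+$ {\em admissible\/} if it takes values in $J$
and its composition with $\Theta$ takes values in $I$. By
Lemma~\ref{structure}, $\sigma$ is admissible. The ladders contributing to
$\sigma_{\mathsf D}$ have $j_1+j_2\equiv l$, and those contributing to
$\sigma_{\mathsf M}$ have $j_1+j_2\equiv l+1$. By Lemma~\ref{parity}, the two
terms lie in different $\s$-isotypic components, as do their images under
$\Theta$. So each is admissible.

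If $n=2$, these maps are so far defined on one line of $U_l$. Their
$\mathrm O(2)$-equivariant extensions to $U_l$ are also admissible. Indeed,
$\exp(\pi ie)$ preserves $J$ and $I$, and it acts on $N_1\otimes N_2$ as a
reflection times $(-1)^{j_1+j_2}$, a sign that is constant within each type.

Suppose $\sigma_{\mathsf D}\ne0$. There is a unique combination $t$ of rungs of
degree $l+1$ with $t^-=\sigma_{\mathsf D}$. By uniqueness, its values are
symmetric tensors. Then $t$ modulo $J$ solves (E1) and $\Theta\circ t$ modulo
$I$ solves (E2). Both have zero lower part, so both vanish by
Lemma~\ref{horo}(b). Thus $t$ is admissible. If $t^+\ne0$, repeat with $t^+$ in
place of $\sigma_{\mathsf D}$. We end with an admissible $t\ne0$ of degree at
least $3$ having no upper part.

Otherwise $\sigma_{\mathsf M}\ne0$. Take the combination $t$ of rungs of degree
$l-1$ with $t^+=\sigma_{\mathsf M}$. The same two solutions now have zero upper
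part. By Lemma~\ref{parity}, they lie in constituents with
$\nu+\epsilon\equiv l$, so $\nu+\epsilon\ne l-1$. They therefore vanish, by
Lemma~\ref{horo}(b) if $l>1$ and trivially if $l=1$. Repeating with $t^-$, we
end with an admissible $t\ne0$ that has degree $0$, or has degree $1$ and is
symmetric.

In neither case have the values of $t$ an $\s$-invariant component. In the
first they form a non-trivial $U_i$, and in the second $j_1\ne j_2$. Choose a
module map $\iota:\Lambda^2\fa\to\g/\jj$ with $\ad\circ\,\iota$ the identity on
$I$. By (\ref{criterion}), the pairs $(t,\iota\Theta t)$ define a non-zero
submodule of $\W_0$, and it is integrable by Lemma~\ref{good}. \qed

\medskip
Propositions \ref{cohomology}--\ref{issphere} together prove
Theorem~\ref{main}.

\section{Products}\label{products}
\begin{prop}\label{product}
For $M=M_1\times M_2$, we have $Z=Z_1\oplus Z_2$, $\A=\A_1\oplus\A_2$, and
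$$\W\cong\W_1\oplus\W_2\oplus(\A_1\otimes Z_2)\oplus(\A_2\otimes Z_1).$$
\end{prop}
\begin{proof}
The first statement is clear. For $a,b\in V_1$ and $c\in V_2$, the first
equation defining $\A$ reads $R(a,b)Ac=0$. So $A$ is block diagonal, and the
second statement follows.

Grade tensors by the number of arguments from each factor. The space $\Q$ is
the sum of $\Q(M_1)$, $\Q(M_2)$, and the tensors $(v\wedge w)\cdot R$ with
$v\in V_1$, $w\in V_2$. The last have a part
$R_1(\cdot,\cdot,\cdot,v)\otimes w$ of type $(3,1)$ and a similar part of type
$(1,3)$. There is nothing of type $(2,2)$. Let $W\in\W$ and $d\in V_1$. The
Bianchi identity for $d$ and two vectors of $V_2$ now shows that $W_d$ has no
$(1,3)$ part, so its mixed part comes from $V_1\otimes Z_2$. Similarly for
$d\in V_2$. Hence $W$ is a sum of elements of $\W$ of types $(5,0)$, $(0,5)$,
$(4,1)$, and $(1,4)$. The first two give $\W_1$ and $\W_2$.

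In type $(4,1)$, for $a,b,c,d\in V_1$ and $z\in V_2$, we have
$$W_d(a,b,c,z)=R_1(a,b,c,A_zd),\quad\mbox{where }
A\in\Hom(V_1,V_1/Z_1)\otimes Z_2.$$
The Bianchi identities are $\cyc R_1(a,b)A_zd=0$ and
$W_z(c,d)=R_1(A_zc,d)+R_1(c,A_zd)$. As $W_z$ must lie in $\Q(M_1)$, they say
exactly that $A\in\A_1\otimes Z_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Part (a) follows from Theorem~\ref{main} and Proposition~\ref{product}.

For (b), first let $M_0$ be a non-flat irreducible Riemannian symmetric space.
By \cite{CELM1}, the complex is locally exact on $M_0$, and it is locally exact
on $M_0\times\mathbb R$ if and only if $M_0$ is not Hermitian. So, by
Theorem~\ref{main} and Proposition~\ref{product}, $\W(M_0)=0$, and
$\A(M_0)\ne0$ if and only if $M_0$ is Hermitian. Now the Ricci tensor of $M'$
is a multiple of the Killing form of $\g$ restricted to $V$, so $\g$ is
semisimple. Over $\C$ it is an orthogonal sum of the algebras of such spaces
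$M_0$, with each metric multiplied by a non-zero complex constant. These
constants do not affect $\W$ or $\A$, and Proposition~\ref{product} is valid
over $\C$. Hence $\W(M')=0$ and $Z(M')=0$. Moreover, $\A(M')\ne0$ exactly when
some $M_0$ is Hermitian, that is, when $(\Lambda^2V)^\h\ne0$. A flat factor has
$\W=\A=0$ and $Z\ne0$, so (b) follows from (a).

For (c), an indecomposable Lorentzian symmetric space has constant curvature or
is locally a Cahen--Wallach space~\cite{CW}. Together with the de~Rham--Wu
decomposition~\cite{Wu}, this gives the first statement. A Cahen--Wallach
metric is
\begin{equation}\label{CWmetric}g=2\,du\,dv+q(x)\,du^2+|dx|^2,\end{equation}
with $q$ a nondegenerate quadratic form. Its curvature is a non-zero multiple
of $q_{ij}(du\wedge dx^i)\otimes(du\wedge dx^j)$. A boost in the null plane
rescales this tensor, so $R\in\Q$ and $0\ne du\otimes R\in\W$.
\end{proof}

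\section{Concluding remarks}
\subsection{Cahen--Wallach spaces}\label{CW}
Here is a direct check of Theorem~\ref{second}(c). For the metric
(\ref{CWmetric}), take
$$h=f(u)\,q(x)\,du^2,\qquad f'\ne0.$$
Since $du$ is parallel, the curvature terms in $\mathcal Ch$ vanish and
$\mathcal Ch$ is a constant multiple of $f(u)R$. As $R\in\Q$, we have
$\mathcal Lh=0$. On the other hand, $g+\varepsilon h$ is a plane wave with
curvature $(1+\varepsilon f)R$, whose covariant derivative is
$\varepsilon f'\,du\otimes R$. If $h$ were a Lie derivative of $g$, then the
first variation of $\nabla R$ would be a Lie derivative of $\nabla R=0$. So $h$
is not in the range of $\mathcal K$. The deformations $g+\varepsilon h$ are of
the kind found in~\cite{CLPTV}.

\subsection{Exact examples with degenerate Ricci tensor}
Parts (b) and (c) of Theorem~\ref{second} might suggest that exactness forces
$\g$ to be reductive. It does not. Let $\s$ belong to an irreducible Riemannian
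symmetric space of rank at least two whose geodesic symmetry lies in the
connected holonomy group, for example the Grassmannian of planes in $\C^4$.
Then $\g=\s\ltimes\s^*$ defines an indecomposable symmetric metric of neutral
signature on the cotangent bundle. Its connected holonomy group contains $-1$,
so $\W^\h=0$. If $\W\ne0$, then Propositions~\ref{quotient}
and~\ref{notsphere} give a submodule $V'\otimes S\subseteq\W$ with $S\ne0$ and
$\dim V'\ge3$. But a non-zero vector-valued $2$-form cannot be divisible by
three independent $1$-forms. So (\ref{complex}) is locally exact.

\subsection{Curvature homogeneous metrics}
Suppose another metric has, at every point, a curvature tensor isometric to
that of $M$. The covariant derivative of its curvature is tangent to the orbit
of $R$ and satisfies the Bianchi identity, so it lies in $\W$. By
Theorem~\ref{main}, local exactness of (\ref{complex}) therefore forces every
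such metric to be locally symmetric. By Theorem~\ref{second}(b), this applies
to every model with nondegenerate Ricci tensor, in any signature. For
irreducible Riemannian models it is a theorem of Tricerri and
Vanhecke~\cite{TV}, and for irreducible Lorentzian models it is
in~\cite{CLPTV}.

\end{document}
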